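\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\ipl}{\ensuremath{\mathbf{IPL}}}
\newcommand{\LI}{\ensuremath{\mathbf{LI}}}
\newcommand{\For}{\mathit{For}}
\newcommand{\iPV}{\mathit{iPV}}
\newcommand{\iPLV}{\mathit{iPLV}}
\newcommand{\ext}[1]{\lVert #1\rVert}
\newcommand{\seq}{\Rightarrow}

\title{A short proof of soundness and completeness for the 3-valued intuitionistic truth-tables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
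\maketitle

\begin{abstract}
Leme, Coniglio and Lopes showed that Intuitionistic Propositional Logic (\ipl) is decided by $3$-valued non-deterministic truth-tables from which unsupported rows are deleted. Their proof passes through an infinite hierarchy of valuations and a transfinite extension lemma. We give a direct proof that uses only the rows of the finite table. The table is defined by an equation $S=R(S)$: one inclusion gives soundness, and the other gives completeness. Neither cut elimination nor any earlier completeness theorem is assumed. The characterization of \ipl\ by level valuations and its analyticity are recovered afterwards.
\end{abstract}

{\bf MSC class:} 03B20; 03B25; 03B50

\section{Introduction}

G\"odel observed in 1932 that no finite logical matrix has exactly the theorems of intuitionistic propositional logic (\ipl) as its tautologies~\cite{Godel}. Finitely many values can suffice if the notion of truth-table is relaxed in two ways. A connective may offer several outputs for one input, as in the \emph{non-deterministic matrices} (Nmatrices) of Avron and Lev~\cite{AL}, and some of the resulting valuations may be discarded, as in \emph{restricted Nmatrices} (RNmatrices)~\cite{CT}. Kearns's \emph{level valuations}~\cite{Kearns} are an early semantics of this kind for modal logics, and Gr\"atz~\cite{Gratz} turned them into decision procedures for {\bf KT} and {\bf S4}.

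Leme, Coniglio and Lopes~\cite{LCL} obtained such a procedure for \ipl. One writes down a branching table with values $\bT$, $\bU$ and $\bF$, and repeatedly deletes the rows in which some $\bU$ is not supported by another row. Their main result says that $\varphi$ follows from a finite set $\Gamma$ in \ipl\ exactly when every remaining row that gives $\bT$ to all of $\Gamma$ gives $\bT$ to $\varphi$.

The proof in~\cite[Sections~8 and~9]{LCL} is indirect. It first establishes soundness and completeness for level valuations, which are defined on all formulas. It then introduces an auxiliary class of rows, those supported by level valuations, and extends each of them to a level valuation by a recursion of length $\omega^2$ (the \emph{analyticity} lemma). Lastly, it identifies the auxiliary rows with those kept by the algorithm.

Our purpose is to prove the same theorem without these stages. Let $R(S)$ be the set of rows all of whose entries $\bU$ are supported in $S$, so that the final table satisfies $S=R(S)$. If $S\subseteq R(S)$, then $S$ is a Kripke model, and this gives soundness. If $R(S)\subseteq S$, then a downward induction on the set of premises produces a refuting row in $S$ for each underivable sequent, and this gives completeness. The techniques are classical, and their sources are given in Section~\ref{sec:related}. What we add is the observation that they apply directly to the two halves of the defining equation.

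Section~\ref{sec:prelim} recalls the calculus and the Nmatrix. Section~\ref{sec:tables} defines the truth-tables and proves the main result, Theorem~\ref{thm:main}. Section~\ref{sec:levels}, on which that theorem does not depend, recovers the results on level valuations. Section~\ref{sec:related} discusses earlier work, and Section~\ref{sec:final} concludes.

\section{Preliminaries: the calculus \LI\ and the Nmatrix $\mathcal{M}_{IPL}$}\label{sec:prelim}

Let $\For$ be the set of formulas built from denumerably many variables with $\neg,\land,\lor,\to$. We write $\bot$ for the empty right-hand side of a sequent; it is not a formula. Thus a sequent has the form $\Gamma\seq\psi$, where $\Gamma$ is a finite multiset of formulas and $\psi\in\For\cup\{\bot\}$. As in~\cite{LCL}, \ipl\ is presented by the following calculus \LI.\footnote{In~\cite{LCL} the sequent with both sides empty is excluded. This makes no difference: the rules are classically sound, so that sequent is never derived.}
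\begin{gather*}
(Ax)\ \ \alpha,\Gamma\seq\alpha \qquad
(contr{\seq})\ \frac{\alpha,\alpha,\Gamma\seq\psi}{\alpha,\Gamma\seq\psi}\qquad
({\seq}w)\ \frac{\Gamma\seq\bot}{\Gamma\seq\alpha}\\[2mm]
(cut)\ \frac{\Gamma\seq\alpha\quad \alpha,\Gamma\seq\psi}{\Gamma\seq\psi}\qquad
(\neg{\seq})\ \frac{\Gamma\seq\alpha}{\neg\alpha,\Gamma\seq\bot}\qquad
({\seq}\neg)\ \frac{\alpha,\Gamma\seq\bot}{\Gamma\seq\neg\alpha}\\[2mm]
({\land}{\seq})\ \frac{\alpha,\beta,\Gamma\seq\psi}{\alpha\land\beta,\Gamma\seq\psi}\qquad
({\seq}{\land})\ \frac{\Gamma\seq\alpha\quad\Gamma\seq\beta}{\Gamma\seq\alpha\land\beta}\\[2mm]
({\lor}{\seq})\ \frac{\alpha,\Gamma\seq\psi\quad\beta,\Gamma\seq\psi}{\alpha\lor\beta,\Gamma\seq\psi}\qquad
({\seq}{\lor}_i)\ \frac{\Gamma\seq\alpha_i}{\Gamma\seq\alpha_1\lor\alpha_2}\\[2mm]
({\to}{\seq})\ \frac{\Gamma\seq\alpha\quad\beta,\Gamma\seq\psi}{\alpha\to\beta,\Gamma\seq\psi}\qquad
({\seq}{\to})\ \frac{\alpha,\Gamma\seq\beta}{\Gamma\seq\alpha\to\beta}
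\end{gather*}
For a set $\Gamma$, we write $\Gamma\vdash\psi$ if $\Gamma_0\seq\psi$ is derivable for some finite $\Gamma_0\subseteq\Gamma$. A formula can be added on the left throughout a derivation, so every rule also holds with $\vdash$ in place of $\seq$.

\begin{definition}[Rows, \cite{LCL}]
Let $\Lambda\subseteq\For$ be closed under subformulas. A \emph{partial valuation}, or \emph{row}, over $\Lambda$ is a map $v:\Lambda\to\{\bF,\bU,\bT\}$ that gives $\bF$ or $\bT$ to each variable, and gives each compound formula a value allowed by Table~\ref{tab:M}. The set of rows is $\iPV(\Lambda)$. We put $T(v)=\{\alpha\in\Lambda\mid v(\alpha)=\bT\}$.
\end{definition}

\begin{table}[ht]
\centering\small
$\begin{array}{c|c}
 &\neg\\\hline \bF&\bU,\bT\\ \bU&\bU,\bT\\ \bT&\bF
\end{array}
\qquad
\begin{array}{c|ccc}
\to&\bF&\bU&\bT\\\hline
\bF&\bU,\bT&\bU,\bT&\bT\\ \bU&\bU,\bT&\bU,\bT&\bT\\ \bT&\bF&\bF&\bT
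\end{array}
\qquad
\begin{array}{c|ccc}
\land&\bF&\bU&\bT\\\hline
\bF&\bF&\bF&\bF\\ \bU&\bF&\bF&\bF\\ \bT&\bF&\bF&\bT
\end{array}
\qquad
\begin{array}{c|ccc}
\lor&\bF&\bU&\bT\\\hline
\bF&\bF&\bF&\bT\\ \bU&\bF&\bF&\bT\\ \bT&\bT&\bT&\bT
\end{array}$
\caption{The Nmatrix $\mathcal{M}_{IPL}$. The first argument is listed on the left.}\label{tab:M}
\end{table}

\begin{notation}
From now on $\Lambda$ is always closed under subformulas, and $\neg\beta$ is also written $\beta\to\bot$. A \emph{conditional} is a formula $\beta\to\gamma$, where $\gamma$ may be $\bot$. This agrees with Table~\ref{tab:M} if $\bot$ is read as $\bF$. Note that $\bot$ belongs to no set of formulas.
\end{notation}

Two facts about a row $v$ can be read off the table:
\begin{itemize}
\item[(F)] A conditional $\beta\to\gamma$ has value $\bF$ iff $\beta\in T(v)$ and $\gamma\notin T(v)$.
\item[(U)] A formula with value $\bU$ is a conditional $\beta\to\gamma$ with $\beta\notin T(v)$.
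\end{itemize}

\begin{lemma}\label{lem:row}
Let $X\subseteq\Lambda$ satisfy the following, for all conjunctions, disjunctions and conditionals in $\Lambda$:
\begin{itemize}
\item[(i)] $\beta\land\gamma\in X$ iff $\beta\in X$ and $\gamma\in X$;
\item[(ii)] $\beta\lor\gamma\in X$ iff $\beta\in X$ or $\gamma\in X$;
\item[(iii)] if $\gamma\in X$ then $\beta\to\gamma\in X$; if $\beta\in X$ and $\beta\to\gamma\in X$ then $\gamma\in X$.
\end{itemize}
Then $X=T(v)$ for exactly one row $v$.
\end{lemma}
\begin{proof}
By (F) and (U), the only candidate gives $\bT$ to the members of $X$, $\bU$ to the conditionals $\beta\to\gamma\notin X$ with $\beta\notin X$, and $\bF$ to everything else. It respects $\land$ and $\lor$ by (i) and (ii). By (iii), it gives $\beta\to\gamma$ the value $\bT$ if $\gamma\in X$, the value $\bF$ if $\beta\in X$ and $\gamma\notin X$, and $\bU$ or $\bT$ otherwise, as required.
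\end{proof}

\section{The truth-tables procedure for \ipl}\label{sec:tables}

\subsection{Intuitionistic truth-tables as a fixpoint}

\begin{definition}[Intuitionistic truth-table, \cite{LCL}]\label{def:table}
A row $w$ \emph{supports} a row $v$ \emph{at} $\alpha$ if $w(\alpha)=\bF$ and $T(v)\subseteq T(w)$. For $S\subseteq\iPV(\Lambda)$ let
\[
R(S)=\{v\in\iPV(\Lambda)\mid \text{whenever $v(\alpha)=\bU$, some $w\in S$ supports $v$ at $\alpha$}\}.
\]
For finite $\Lambda$, the \emph{intuitionistic truth-table} $\iPLV(\Lambda)$ is the solution of $S=R(S)$. Its elements are the \emph{partial level valuations}.
\end{definition}

The algorithm of~\cite{LCL} computes $V_0=\iPV(\Lambda)$ and $V_{n+1}=V_n\cap R(V_n)$ until no row is deleted.

\begin{proposition}[Existence and uniqueness]\label{prop:unique}
For finite $\Lambda$, the output $V$ of this algorithm is the only solution of $S=R(S)$.
\end{proposition}
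\begin{proof}
The finite sets $V_n$ decrease, so the algorithm stops, and then $V\subseteq R(V)$. Since $R(V)\subseteq R(V_n)$ for all $n$, no row of $R(V)$ is ever deleted. Hence $V=R(V)$.

If $v(\alpha)=\bU$ and $w$ supports $v$ at $\alpha$, then the antecedent of $\alpha$ lies in $T(w)\setminus T(v)$, by (U) and (F). So whether $v$ belongs to a solution depends only on which rows with more entries $\bT$ belong to it. By induction on $|\Lambda\setminus T(v)|$, any two solutions agree.
\end{proof}

\subsection{Soundness and completeness of the truth-tables}

A derivation may cut on formulas that have no column in the table. We therefore interpret every formula as a set of rows.

\begin{proposition}[Soundness]\label{prop:sound}
Suppose that $S\subseteq R(S)$, $\Gamma\cup\{\varphi\}\subseteq\Lambda$ and $\Gamma\vdash\varphi$. Then $\varphi\in T(v)$ for every $v\in S$ with $\Gamma\subseteq T(v)$.
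\end{proposition}
\begin{proof}
For $v,w\in S$ write $v\le w$ if $T(v)\subseteq T(w)$. Put $\ext{\bot}=\emptyset$, and define $\ext{\alpha}\subseteq S$ for all $\alpha\in\For$ by Kripke's clauses:
\begin{gather*}
\ext{p}=\{v\in S\mid p\in T(v)\},\qquad
\ext{\beta\land\gamma}=\ext{\beta}\cap\ext{\gamma},\qquad
\ext{\beta\lor\gamma}=\ext{\beta}\cup\ext{\gamma},\\
\ext{\beta\to\gamma}=\{v\in S\mid \text{no $w\ge v$ lies in $\ext{\beta}\setminus\ext{\gamma}$}\}.
\end{gather*}
We first show, by induction on $\alpha$, that
\begin{equation}\label{eq:truth}
v\in\ext{\alpha}\quad\text{iff}\quad\alpha\in T(v)\qquad(v\in S,\ \alpha\in\Lambda\cup\{\bot\}).
\end{equation}
For $\bot$ and variables this is the definition, and for $\land$ and $\lor$ it follows from their tables. Let $\alpha$ be a conditional. By the induction hypothesis and (F), $v\notin\ext{\alpha}$ iff $w(\alpha)=\bF$ for some $w\ge v$. If $v(\alpha)=\bT$, there is no such $w$. If $v(\alpha)=\bF$, take $w=v$. If $v(\alpha)=\bU$, take a support, which exists because $S\subseteq R(S)$. This proves~\eqref{eq:truth}.

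Each $\ext{\alpha}$ is upward closed in $S$. For any upward closed $C\subseteq S$, the definition gives
\begin{equation}\label{eq:res}
C\subseteq\ext{\beta\to\gamma}\quad\text{iff}\quad C\cap\ext{\beta}\subseteq\ext{\gamma}.
\end{equation}
Let $\ext{\Delta}$ be the set of $v\in S$ lying in $\ext{\delta}$ for all $\delta\in\Delta$. Then $\ext{\Delta}\subseteq\ext{\psi}$ for every derivable sequent $\Delta\seq\psi$, by induction on the derivation. Indeed, the axiom, the structural rules and the rules for $\land$ and $\lor$ become elementary laws of $\subseteq$, $\emptyset$, $\cap$ and $\cup$. The right rules for $\to$ and $\neg$ are the `if' part of~\eqref{eq:res}. Their left rules follow from $\ext{\beta\to\gamma}\cap\ext{\beta}\subseteq\ext{\gamma}$, a case of the `only if' part.

Thus $\ext{\Gamma}\subseteq\ext{\varphi}$, which by~\eqref{eq:truth} is the assertion.
\end{proof}

For completeness, call $X\subseteq\Lambda$ \emph{$\psi$-saturated in $\Lambda$} if $X\nvdash\psi$, but $X,\delta\vdash\psi$ for every $\delta\in\Lambda\setminus X$.

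\begin{lemma}\label{lem:sat}
If $X$ is $\psi$-saturated in $\Lambda$, then $X=T(v)$ for a unique row $v$. Moreover, $X,\beta\nvdash\gamma$ whenever $v(\beta\to\gamma)=\bU$.
\end{lemma}
\begin{proof}
The set $X$ is closed: if $\delta\in\Lambda\cup\{\bot\}$ and $X\vdash\delta$, then $\delta\in X$. Otherwise we would have $X\vdash\psi$, using $(cut)$ if $\delta\in\Lambda$ and at most $({\seq}w)$ if $\delta=\bot$. Each of the sequents
\begin{gather*}
\beta,\gamma\seq\beta\land\gamma,\qquad \beta\land\gamma\seq\beta,\qquad \beta\land\gamma\seq\gamma,\qquad \beta\seq\beta\lor\gamma,\qquad \gamma\seq\beta\lor\gamma,\\
\gamma\seq\beta\to\gamma\ \ (\gamma\ne\bot),\qquad \beta,\beta\to\gamma\seq\gamma
\end{gather*}
follows from axioms by one rule. Closure therefore gives all the conditions of Lemma~\ref{lem:row} except the `only if' part of (ii). For that part, let $\beta\lor\gamma\in\Lambda$ with $\beta,\gamma\notin X$. Then $X,\beta\vdash\psi$ and $X,\gamma\vdash\psi$, so $X,\beta\lor\gamma\vdash\psi$, and hence $\beta\lor\gamma\notin X$. Lemma~\ref{lem:row} now provides $v$.

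Finally, if $\beta\to\gamma\in\Lambda$ and $X,\beta\vdash\gamma$, then $X\vdash\beta\to\gamma$ by $({\seq}{\to})$ or $({\seq}\neg)$. By closure, $v(\beta\to\gamma)=\bT$.
\end{proof}

\begin{proposition}[Completeness]\label{prop:compl}
Suppose that $\Lambda$ is finite and $R(S)\subseteq S$. If $X\subseteq\Lambda$, $\psi\in\Lambda\cup\{\bot\}$ and $X\nvdash\psi$, then some $v\in S$ has $X\subseteq T(v)$ and $\psi\notin T(v)$.
\end{proposition}
\begin{proof}
We use induction on $|\Lambda\setminus X|$, for all $\psi$ at once. If $X,\delta\nvdash\psi$ for some $\delta\in\Lambda\setminus X$, apply the induction hypothesis to $X\cup\{\delta\}$.

Otherwise $X$ is $\psi$-saturated in $\Lambda$, and Lemma~\ref{lem:sat} gives a row $v$ with $T(v)=X$. Since $X\nvdash\psi$, we have $\psi\notin T(v)$. It remains to see that $v\in S$. Let $v(\alpha)=\bU$. By (U) and the lemma, $\alpha=\beta\to\gamma$ with $\beta\notin X$ and $X,\beta\nvdash\gamma$. The induction hypothesis gives $w\in S$ with $X\cup\{\beta\}\subseteq T(w)$ and $\gamma\notin T(w)$. By (F), $w$ supports $v$ at $\alpha$. Hence $v\in R(S)\subseteq S$.
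\end{proof}

Together, the two propositions give the main result of~\cite{LCL}.

\begin{theorem}[Soundness and completeness of \LI\ for the truth-tables]\label{thm:main}
Let $\Gamma\cup\{\varphi\}$ be a finite set of formulas, and let $\Lambda$ be the set of their subformulas. Then $\Gamma\vdash\varphi$ if and only if every $v\in\iPLV(\Lambda)$ that gives $\bT$ to all members of $\Gamma$ gives $\bT$ to $\varphi$.
\end{theorem}
\begin{proof}
The set $S=\iPLV(\Lambda)$ satisfies $S=R(S)$. Apply Proposition~\ref{prop:sound}, and Proposition~\ref{prop:compl} with $X=\Gamma$ and $\psi=\varphi$.
\end{proof}

By Proposition~\ref{prop:unique} the table is computable, so the procedure decides \ipl.

\section{Some considerations on level valuations}\label{sec:levels}

The results of~\cite{LCL} on the RNmatrix can now be recovered quickly. Apply the definition of $R$ with $\Lambda=\For$. The set $\mathcal{L}_{IPL}$ of \emph{level valuations} is given by
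\[
\mathcal{L}_0=\iPV(\For),\qquad \mathcal{L}_{n+1}=\mathcal{L}_n\cap R(\mathcal{L}_n),\qquad \mathcal{L}_{IPL}=\bigcap_{n\ge0}\mathcal{L}_n .
\]
Since $R$ is monotone, induction on $n$ shows that, for $K\subseteq\mathcal{L}_0$,
\begin{equation}\label{eq:K}
K\subseteq R(K)\quad\text{implies}\quad K\subseteq\mathcal{L}_{IPL}.
\end{equation}

\begin{proposition}[Analyticity and co-analyticity]\label{prop:an}
For finite $\Lambda$, the rows in $\iPLV(\Lambda)$ are exactly the restrictions to $\Lambda$ of the level valuations.
\end{proposition}
\begin{proof}
Restriction preserves support at any $\alpha\in\Lambda$. By induction it maps $\mathcal{L}_n$ into $V_n$, and so it maps $\mathcal{L}_{IPL}$ into $\iPLV(\Lambda)$.

Conversely, take $S=\iPLV(\Lambda)$ in the proof of Proposition~\ref{prop:sound}. For $v\in S$, the set $\{\alpha\in\For\mid v\in\ext{\alpha}\}$ satisfies (i) and (ii) of Lemma~\ref{lem:row} by definition, and (iii) by~\eqref{eq:res}. It is therefore $T(v^*)$ for a row $v^*$ over $\For$. By~\eqref{eq:truth} and the uniqueness in that lemma, $v^*$ extends $v$. If $v^*(\beta\to\gamma)=\bU$, some $w\ge v$ lies in $\ext{\beta}\setminus\ext{\gamma}$. Then $w^*$ supports $v^*$ at $\beta\to\gamma$, by (F) and upward closure. By~\eqref{eq:K}, every $v^*$ is a level valuation.
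\end{proof}

\begin{theorem}[Soundness and completeness of \LI\ for the RNmatrix]\label{thm:RN}
For any $\Gamma\cup\{\varphi\}\subseteq\For$, $\Gamma\vdash\varphi$ if and only if $\varphi\in T(v)$ for every $v\in\mathcal{L}_{IPL}$ with $\Gamma\subseteq T(v)$.
\end{theorem}
\begin{proof}
For the `only if' part we may take $\Gamma$ finite, and then Proposition~\ref{prop:an} and Theorem~\ref{thm:main} apply. For the `if' part we follow~\cite{LCL}. Let $K$ be the set of rows that Lemma~\ref{lem:sat} attaches to the saturated sets in $\For$. If $\Delta\nvdash\psi$, then $\Delta$ extends to a $\psi$-saturated set by Zorn's lemma, since $\vdash$ is finitary. So some $w\in K$ has $\Delta\subseteq T(w)$ and $\psi\notin T(w)$. When $v\in K$ and $v(\beta\to\gamma)=\bU$, this applies to $T(v),\beta\nvdash\gamma$ and yields a support for $v$. Hence $K\subseteq\mathcal{L}_{IPL}$ by~\eqref{eq:K}. Applied to $\Gamma\nvdash\varphi$, it yields the required counterexample.
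\end{proof}

\section{Related works}\label{sec:related}

We record here where the ideas used above come from.\\[1mm]
{\bf (1)} The Nmatrix, the support condition, the algorithm, Theorems~\ref{thm:main} and~\ref{thm:RN}, and the statements of Propositions~\ref{prop:unique} and~\ref{prop:an} are due to Leme, Coniglio and Lopes~\cite{LCL}, who build on Gr\"atz~\cite{Gratz}. Theirs is the only earlier proof of Theorem~\ref{thm:main} that we know. Lemma~\ref{lem:sat} relativizes to $\Lambda$ the valuation they associate with a saturated set, and they too find supports by adding the antecedent. Their uniqueness argument shows that the output of the algorithm is independent of the order of the rows. The proof of Proposition~\ref{prop:unique} also excludes other solutions of the equation. They point to Lopari\'c's two-valued tables~\cite{Loparic} as an earlier procedure of the same kind.\\[1mm]
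{\bf (2)} Leme, Olarte, Pimentel and Coniglio~\cite{LOPC} connect Nmatrix tables with Kripke models for the logics of the modal cube. For \ipl, Leme, Olarte and Pimentel~\cite{LOP} note that two values suffice, which is the idea behind Lemma~\ref{lem:row}. They also remark that the admissible valuations can be read as Kripke worlds. To pass from partial to total valuations, they invoke the analyticity result of~\cite{LCL}.\\[1mm]
{\bf (3)} Proposition~\ref{prop:sound} combines the usual soundness argument for Kripke semantics~\cite{Kripke} with the truth lemma for Hintikka collections (see Fitting~\cite{Fitting}). Saturation within a finite set of formulas is a standard device in proofs of the finite model property. Deleting unsupported sets of subformulas goes back to Pratt~\cite{Pratt}, and Gor\'e and Thomson~\cite{GT} use a fixpoint construction of finite models to decide \ipl. Proving completeness of a calculus from such a deletion procedure is also a known method; see Doczkal and Smolka~\cite{DS} for the temporal logic {\bf CTL}.

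\section{Concluding remarks}\label{sec:final}

The transfinite construction in~\cite{LCL} extends one row by one formula at a time, and must keep track of supports at every step. Kripke's clauses extend all the rows of the table at once, and the supports needed are found in the table itself. This is why the construction can be dropped.

The infinite saturated sets can be dropped because a support always has more entries $\bT$ than the row that needs it. This makes the induction in Proposition~\ref{prop:compl} possible. It also shows that the algorithm can be run in a single pass: list the rows by decreasing number of entries $\bT$, and keep a row exactly when each of its entries $\bU$ is supported by a row already kept.

\end{document}
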